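\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\al}{{\alpha}}
\newcommand{\ka}{{\kappa}}
\newcommand{\La}{{\Lambda}}
\newcommand{\s}{{\sigma}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

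\begin{document}
\title[Desingularization avoiding binary simple normal crossings]{Desingularization avoiding binary simple normal crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which simple normal crossings singularities (unions of coordinate subspaces of arbitrary dimensions) can be avoided at every step of a partial desingularization by smooth blowings-up, in characteristic zero. Bierstone and Vera Pacheco proved that this is possible for stable simple normal crossings and impossible for the class of all simple normal crossings. We show that there is a largest class for which it is possible, the \emph{binary} simple normal crossings. It is defined by requiring certain sums of tangent spaces to be sums of two of their terms. It properly contains the stable class and is closed under products. The desingularization applies to pairs $(X,D)$ and is functorial.
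\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns a strict form of partial resolution of singularities in characteristic zero. Given a class $\cC$ of singularities, we want to transform a variety $X$, or a pair $(X,D)$, by blowings-up with smooth centres until only singularities from $\cC$ remain. Every centre has to avoid the points where the current transform, together with the exceptional divisor, already belongs to $\cC$. Bierstone and Vera Pacheco proved that this can be done for \emph{stable simple normal crossings} \cite[Theorems 1.8, 1.16]{BV}, but not for the class of all simple normal crossings \cite[Example 1.10]{BV}. Our main result (Theorem \ref{thm:main}) settles the question for every class of simple normal crossings singularities: the answer is positive if and only if all singularities in the class are \emph{binary} (Definition \ref{def:binary}).

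For simple normal crossings of hypersurface type, desingularization preserving the original simple normal crossings locus goes back to \cite{Sz}, \cite[Sect.\,12]{BMinv}, \cite{Ko} and \cite{BMmin}. Avoidance at every step was obtained in \cite{BDMV} and \cite{BVsemi}. Toroidal singularities are treated in \cite{Wtor}. Recent work deals with normal crossings that need not be simple; one then has to admit additional singularities \cite{BBR,BB}, or use weighted blowings-up and stacks \cite{AT,BBB,Wnc}. To our knowledge, the theorem of \cite{BV} has remained the most general one for the question considered here.

A \emph{variety} is a reduced separated scheme of finite type over a field $\Bbbk$ of characteristic zero. Points are closed points, and \emph{coordinates} are regular systems of parameters. Smooth morphisms are assumed to have constant relative dimension.

\begin{definition}\label{def:snc}
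A \emph{model} is a finite nonempty family $\bA=(A_i)$ of finite sets. Closed subvarieties $Y_i$ of $X$ passing through a point $a$ are \emph{simple normal crossings (snc) at $a$, with model $\bA$}, if $X$ embeds near $a$ in a smooth variety with coordinates $(x_\al)$ at $a$, indexed by a set containing $\bigcup A_i$, in which
\[
Y_i=(x_\al=0:\ \al\notin A_i)\quad\text{for all } i.
\]
The variety $X$ is \emph{snc} at $a$ if its irreducible components through $a$ are snc. It is \emph{stable-snc} if, moreover, the complements of the $A_i$ in $\bigcup A_i$ are pairwise disjoint (see \cite[Lemma 1.2]{BV}).
\end{definition}

The dimensions of the intersections of the $Y_i$ determine the model up to isomorphism, by inclusion-exclusion.

\begin{definition}\label{def:binary}
A \emph{flat} of $\bA$ is an intersection of one or more of the $A_i$. Order the set $L$ of flats by inclusion, and adjoin a symbol $\infty$ greater than every flat. We say that $\bA$ is \emph{binary} if, whenever $G<F$ in $L\cup\{\infty\}$, there are flats $P,Q$ (possibly equal) such that $G\leq P,Q<F$ and
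\begin{equation}\label{eq:binary}
P\cup Q=\bigcup_{G\leq R<F}R .
\end{equation}
An snc singularity is \emph{binary} if its model is binary.
\end{definition}

Flats correspond to intersections of components, and unions of flats correspond to sums of their tangent spaces. So \eqref{eq:binary} says that a certain sum of tangent spaces is already the sum of two of them.

\begin{examples}\label{ex:intro}
The following assertions are verified in Section \ref{sec:models}.
\begin{enumerate}
\item Stable-snc singularities are binary.
\item Products of binary singularities are binary. In particular, every product of snc hypersurfaces is binary. Already the product of two nodes, $(x_1x_2=y_1y_2=0)$, is not stable-snc.
\item An snc singularity with three components is binary if and only if the tangent space of one component lies in the sum of the other two. Thus the chain of three planes $(xz=xw=yw=0)\subset\IA^4$ is binary, though not stable-snc. The union of the three axes in $\IA^3$ is not binary.
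\end{enumerate}
\end{examples}

\begin{definition}\label{def:class}
The \emph{star} of a flat $G$ is the subfamily of $\bA$ formed by the $A_i$ containing $G$. A \emph{class} is a collection of models that is closed under isomorphism, under passing to stars, and under adding or deleting an element common to all the $A_i$. A \emph{class of snc singularities} is a nonempty class whose models satisfy $A_i\not\subset A_j$ for $i\neq j$.
\end{definition}

The stars are the models that occur at nearby points. So the conditions say that the class is open and is insensitive to smooth factors. Every class of snc singularities includes the smooth points.

\begin{definition}\label{def:boundary}
A \emph{boundary} $E$ on $X$ is a finite ordered family of effective Cartier divisors; empty members are disregarded. We say that $E$ is \emph{transverse} at $a$ to a smooth subvariety $S$ if the equations of the members of $E$ through $a$ restrict to part of a coordinate system on $S$. A smooth closed subvariety $C$, or the blowing-up $\s$ with centre $C$, is \emph{admissible} if each connected component of $C$ is transverse to the family of those members of $E$ that do not contain it.

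For any smooth centre $C$, the \emph{transform} of $E$ consists of the divisors $\s^*H-\s^{-1}(C_H)$, $H\in E$, followed by $\s^{-1}(C)$. Here $C_H$ is the union of the components of $C$ lying in $H$.
\end{definition}

This language is taken from \cite{Te}. Embedding $X$ by the graph of local equations of $E$, one sees that a boundary is the same as an ordered snc divisor in the sense of \cite[Definition 1.11]{BV}, with all coefficients $1$. Admissibility is then that of \cite[Definition 1.13]{BV}, and the transform is the restriction of the usual transform in the embedding variety.

\begin{definition}\label{def:triple}
Let $\cC$ be a class of snc singularities. Consider a triple $(X,D,E)$, where $E$ is a boundary and $D$ is a $\mathbb Q$-Weil divisor (each component of $D$ has codimension one in every component of $X$ that contains it). A point $a$ is a \emph{$\cC$-point} of $(X,D,E)$ if
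\begin{enumerate}
\item $X$ is snc at $a$, with model in $\cC$;
\item $D=\sum_{j=1}^q c_j\,(y_j=0)$ near $a$, where $y_1,\dots,y_q$ and the equations of the members of $E$ through $a$ together restrict to part of a coordinate system on the intersection of the components of $X$ through $a$.
\end{enumerate}
\end{definition}

Given a sequence of blowings-up with smooth centres $C_j\subset X_j$,
\begin{equation}\label{eq:seq}
X=X_0\stackrel{\s_1}{\longleftarrow}X_1\longleftarrow\cdots\stackrel{\s_t}{\longleftarrow}X_t ,
\end{equation}
we write $D_j$ for the birational transform of $D$, and $E_j$ for the transform of $E$. The case of a pair $(X,D)$ is $E=\emptyset$.

\begin{theorem}\label{thm:main}
For a class $\cC$ of snc singularities, the following are equivalent.
\begin{enumerate}
\item[(a)] Every singularity in $\cC$ is binary.
\item[(b)] Every triple $(X,D,E)$ admits a sequence \eqref{eq:seq} of admissible blowings-up such that
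\begin{enumerate}
\item[(1)] all points of $(X_t,D_t,E_t)$ are $\cC$-points;
\item[(2)] no centre $C_j$ contains a $\cC$-point of $(X_j,D_j,E_j)$.
\end{enumerate}
\item[(c)] Every triple $(X,0,\emptyset)$ admits a sequence of blowings-up with smooth centres, not necessarily admissible, satisfying \textup{(1)} and \textup{(2)}.
\end{enumerate}
Given an ordering of the components of $X$, the sequence in \textup{(b)} can be chosen functorially with respect to smooth morphisms that preserve the numbers of components of $X$ and of $D$ through each point, and the order of those of $X$.
\end{theorem}

\begin{remarks}\label{rem:main}
(1) The binary snc singularities form a class. It is therefore the largest class of snc singularities for which (b) holds.

\smallskip\noindent
(2) For the stable-snc class, (b) is the main theorem of \cite{BV}. We have made explicit two conventions used in the proofs there. First, at a $\cC$-point, the members of $E$ and the branches of $D$ are given by distinct coordinates (cf.\ \cite[Lemma 3.5 and Sect.\,8]{BV}). Secondly, condition (2) is a condition on the centres, as in \cite[Example 1.10]{BV}. It implies that $\s_{j+1}$ is an isomorphism over the $\cC$-points.

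\smallskip\noindent
(3) For stable-snc and $D=0$, the algorithm of \cite{BV} needs no ordering. For binary singularities, no algorithm can dispense with it (Example \ref{ex:order}).

\smallskip\noindent
(4) For the class of all snc singularities, (b) remains false even if (1) is weakened to smoothness of the components and of their pairwise intersections (Example \ref{ex:clean}).
\end{remarks}

We will deduce Theorem \ref{thm:main} from a more general statement, in which the components of $X$ and of $D$ are on an equal footing.

\begin{definition}\label{def:arr}
An \emph{arrangement} consists of a variety $X$, a boundary $E$, and a finite ordered family of irreducible closed subvarieties $Y_i$ (the \emph{members}) with union $X$. Each member carries a rational number, its \emph{weight}. Under a blowing-up, the members are replaced by their strict transforms, with the same weights, and those that become empty are dropped.

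Weighted models, and classes of them, are defined by attaching a weight to each $A_i$. Given such a class $\cC$, a point $a$ is a \emph{$\cC$-point} of the arrangement if the members through $a$ are snc with weighted model in $\cC$, and $E$ is transverse at $a$ to their intersection.
\end{definition}

The $\cC$-points form an open set, since $\cC$ is closed under passing to stars.

\begin{theorem}\label{thm:arr}
Let $\cC$ be a class of weighted models.
\begin{enumerate}
\item If all models in $\cC$ are binary, then every arrangement admits a sequence of admissible blowings-up whose centres contain no $\cC$-points, and after which all points are $\cC$-points. The sequence is functorial with respect to smooth morphisms that, near each point, pull back the boundary to the boundary and the members to the members, preserving order and weights.
\item Otherwise, there is an arrangement with empty boundary for which no sequence of blowings-up with smooth centres has these two properties.
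\end{enumerate}
\end{theorem}

The proof of (1) reduces the problem to unions of \emph{two} smooth subvarieties, where we can use the theorem of \cite{BV}. To treat an intersection $F$ of members, we choose a pair $P,Q$ as in \eqref{eq:binary} and make the two corresponding subvarieties meet in a smooth scheme. We then treat $P$ and $Q$ in turn, recursively. The work on $Q$ temporarily destroys what was achieved on $P$. The main point is that it is restored when the work on $Q$ is finished (Proposition \ref{prop:persist}). Condition \eqref{eq:binary} then forces the remaining intersections into position as soon as they are smooth (Lemma \ref{lem:glue}). No new desingularization invariant is needed. The proof of (2) extends the self-reproducing singularity of \cite[Example 1.10]{BV} to every minimal non-binary model.

\section{Binary models}\label{sec:models}

We write $O$ for the least flat of a model. A \emph{spanning pair} for $F\in L\cup\{\infty\}$, $F\neq O$, is a pair of flats $P,Q<F$ satisfying \eqref{eq:binary} with $G=O$.

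The flats of the star of $G$ are the flats containing $G$. Hence stars of binary models are binary. Elements common to all the $A_i$ play no role in \eqref{eq:binary}, so the binary models form a class.

Condition \eqref{eq:binary} is automatic if the interval $[G,F)$ has at most two maximal elements. For a model with three members, this holds for every interval except possibly $[O,\infty)$. This gives Example \ref{ex:intro}(3). In a stable model, the union of two flats is either a flat or $\bigcup A_i$. So any two distinct maximal elements of $[G,F)$ satisfy \eqref{eq:binary}, which gives Example \ref{ex:intro}(1).

\begin{lemma}\label{lem:product}
If $\bA$ and $\bA'$ are binary, then so is $\bA\times\bA':=(A_i\sqcup A'_j)_{i,j}$.
\end{lemma}

\begin{proof}
The flats of the product are the sets $R\sqcup R'$, where $R,R'$ are flats of the factors. Consider an interval $[G\sqcup G',F\sqcup F')$. If $G\neq F$ and $G'\neq F'$, take the pair $G\sqcup F'$, $F\sqcup G'$. Otherwise the interval is a copy of an interval in one factor. For $[G\sqcup G',\infty)$, take $P\sqcup P'$, $Q\sqcup Q'$, where $P,Q$ and $P',Q'$ are pairs for $[G,\infty)$ and $[G',\infty)$.
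\end{proof}

We can now relate the two theorems. To a triple $(X,D,E)$ we associate the arrangement formed by the components of $X$, with weight $0$, followed by the components of $D$, weighted by their nonzero coefficients.

For a finite set $N$, let $\bN$ be the model formed by $N$ and the sets $N\setminus\{j\}$, $j\in N$. Its flats are all the subsets of $N$, so it is binary. Given a class $\cC$ of snc singularities, let $\cC^+$ consist of the models $\bA\times\bN$, $\bA\in\cC$, where $A_i\sqcup N$ has weight $0$ and $A_i\sqcup(N\setminus\{j\})$ has a nonzero weight depending only on $j$. Then $\cC^+$ is a class, and the $\cC$-points of the triple are precisely the $\cC^+$-points of the arrangement. The general point of each component of $X$ is such a point, so a centre avoiding these points contains no component of $X$.

By Lemma \ref{lem:product}, Theorem \ref{thm:arr}(1) therefore gives (a)$\Rightarrow$(b) in Theorem \ref{thm:main}. It also gives functoriality, once the components of $D$ are ordered; we remove this extra ordering in \S\ref{subsec:D}. The implication (b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(a) is proved in Section \ref{sec:nonbinary}.

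\section{Characterization of snc singularities by tangent spaces}\label{sec:char}

Let $M$ be a nonempty finite collection of finite sets, closed under intersection. Let $(Z_R)_{R\in M}$ be closed subvarieties of $X$ through $a$ that form an \emph{increasing family}; i.e., $Z_R\subset Z_{R'}$ if $R\subset R'$. We say that the family, or simply $M$, is \emph{standard} at $a$ if the $Z_R$ are snc at $a$ with model $(R)_{R\in M}$. A \emph{frame} is a linearly independent family of vectors $v_\al\in T_aX$, $\al\in\bigcup M$, such that $v_\al\in T_aZ_R$ whenever $\al\in R$. It is enough to check the latter condition for the smallest $R$ containing $\al$.

\begin{lemma}\label{lem:frame}
The family is standard at $a$ if and only if it admits a frame and each $Z_R$ is smooth of dimension $|R|$ at $a$.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. For the converse, embed $X$ near $a$ in a smooth variety, and choose formal coordinates $z=(z_1,\dots,z_n)$ over the residue field of $a$. Introduce variables $t_\al$, $\al\in\bigcup M$. For each $B\subset\bigcup M$, we construct an $n$-tuple $\varphi_B$ of power series, every monomial of which involves exactly the variables $t_\al$, $\al\in B$. We require that
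\[
\psi_B:=\sum_{B'\subset B}\varphi_{B'}\quad\text{maps into } Z_R \text{ whenever } B\subset R\in M .
\]

Proceed by induction on $|B|$. Put $\varphi_B=0$ if $B$ is empty or lies in no element of $M$. Otherwise, let $R$ be the smallest element of $M$ containing $B$. If $B=\{\al\}$, let $\varphi_B$ be a formal arc in $Z_R$ with tangent vector $v_\al$. If $|B|\geq2$, split $z=(z',z'')$ so that $Z_R$ is a graph $z''=g(z')$, and write $\sum_{B'\subsetneq B}\varphi_{B'}=(\theta',\theta'')$. For $\al\in B$, the restriction of this sum to $(t_\al=0)$ is $\psi_{B\setminus\{\al\}}$, which maps into $Z_R$. So $g(\theta')-\theta''$ is divisible by every $t_\al$, $\al\in B$, and we can take $\varphi_B=(0,\,g(\theta')-\theta'')$.

The map $\psi_{\bigcup M}$ sends $\partial/\partial t_\al$ to $v_\al$. By adding linear terms in further variables, we extend it to a formal isomorphism. This gives formal coordinates $\hat x_\al$ in which $Z_R$ contains $(\hat x_\al=0:\al\notin R)$. Equality holds because $Z_R$ is smooth of dimension $|R|$.

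Let $\cJ_\al$ be the intersection of the maximal ideal of $a$ with the ideals of the $Z_R$ such that $\al\notin R$. Finite intersections of ideals commute with completion, so $\hat x_\al$ lies in the completion of $\cJ_\al$. Choose $x_\al\in\cJ_\al$ with the same linear part as $\hat x_\al$. The $x_\al$ are coordinates, and $Z_R\subset(x_\al=0:\al\notin R)$. Equality again follows by dimension.
\end{proof}

Now let $L$ be the set of flats of a model, and let $(Z_R)_{R\in L}$ be an increasing family through $a$. For $F\in L\cup\{\infty\}$, set $L_F:=\{R\in L:R\leq F\}$.

\begin{lemma}\label{lem:glue}
Let $P,Q\in L$.
\begin{enumerate}
\item If $L_P$ and $L_Q$ are standard at $a$, and $Z_P\cap Z_Q=Z_{P\cap Q}$ as schemes near $a$, then $L_P\cup L_Q$ is standard at $a$.
\item Suppose that $P,Q$ is a spanning pair for $F$. If $L_P\cup L_Q$ is standard at $a$, and each $Z_R$, $R\in L_F$, is smooth of dimension $|R|$ at $a$, then $L_F$ is standard at $a$.
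\end{enumerate}
\end{lemma}

\begin{proof}
Let $R(\al)$ denote the smallest flat containing $\al$. It belongs to $L_P$ if $\al\in P$, and to $L_Q$ if $\al\in Q$. In both cases we construct a frame and apply Lemma \ref{lem:frame}.

(1) Let $(v_\al)_{\al\in P}$ and $(v'_\al)_{\al\in Q}$ be frames. The space $T_aZ_P\cap T_aZ_Q=T_aZ_{P\cap Q}$ is spanned by the $v'_\al$, $\al\in P\cap Q$. Hence the $v_\al$, $\al\in P$, and the $v'_\al$, $\al\in Q\setminus P$, are together linearly independent. They form a frame for $L_P\cup L_Q$.

(2) Take a frame $(v_\al)_{\al\in P\cup Q}$ for $L_P\cup L_Q$. If $F=\infty$, it is already a frame for $L$. Otherwise $R(\al)=F$ for all $\al\in F\setminus(P\cup Q)$, by \eqref{eq:binary}. So any completion of $(v_\al)$ to a basis of $T_aZ_F$ is a frame for $L_F$.
\end{proof}

\begin{corollary}\label{cor:char}
Let $\bA=(A_i)$ be a binary model. Subvarieties $Y_i$ through $a$ are snc at $a$ with model $\bA$ if and only if, for every nonempty set $J$ of indices, the scheme $\bigcap_{i\in J}Y_i$ is smooth at $a$, of dimension $|\bigcap_{i\in J}A_i|$.
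\end{corollary}

\begin{proof}
Only sufficiency needs proof. If $J$ and $J'$ define the same flat $R$, then so does $J\cup J'$, and the three corresponding intersections coincide near $a$, by dimension. Call this germ $Z_R$. Then $Z_R\cap Z_{R'}=Z_{R\cap R'}$ as schemes. By Lemma \ref{lem:glue} and induction on $F$, every $L_F$ is standard.
\end{proof}

In particular, for a class $\cC$ of binary models and a morphism as in Theorem \ref{thm:arr}(1), a point is a $\cC$-point if and only if its image is.

\section{Auxiliary sequences of blowings-up}\label{sec:aux}

From now on, we usually keep the same symbols for $X$, $E$ and subvarieties of $X$, and for their successive transforms. Thus ``the centres lie in $Y$'' means that each centre lies in the current strict transform of $Y$. \emph{Functorial} means compatible with pull-back of the data by smooth morphisms, up to omitting blowings-up with empty centre.

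If $Y\subset X$ is a closed subvariety with no component in $\supp E$, then $E|_Y$ is a boundary. An admissible sequence for $(Y,E|_Y)$ induces an admissible sequence for $(X,E)$ with the same centres, compatibly with the transforms of the boundaries.

We use the following two known results.

\begin{theorem}[Bierstone and Milman]\label{thm:BM}
A variety $W$ with a boundary admits a functorial sequence of admissible blowings-up after which $W$ is smooth, such that the Hilbert--Samuel function of $W$ is locally constant on each centre (equivalently, $W$ is normally flat along each centre).
\end{theorem}

See \cite{BMinv} and \cite[Theorems 1.1, 1.3 and \S1.3]{BMfunct}. The algorithm in the presence of an initial boundary is described in \cite[Sect.\,2]{BV}.

\begin{theorem}[Bierstone and Vera Pacheco]\label{thm:BV}
Let $W$ be a variety with boundary $E$, and assume that $W$ is a union of smooth closed subvarieties. There is a functorial sequence of admissible blowings-up whose centres contain no stable-snc points of $(W,0,E)$, and after which all points are stable-snc. It involves no ordering of the components.
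\end{theorem}

This is \cite[Theorem 5.1 and Remarks 5.2(1)]{BV}; see also \cite[Theorem 1.16]{BV}. Since the components of $W$ are smooth, every smooth morphism preserves the number of components through a point.

\subsection{Blowing up inside a subvariety}

\begin{lemma}\label{lem:cyl}
Let $T'\to T$ be the blowing-up of an affine variety $T$ along an ideal $\cJ$. Blow up $T\times\IA^k$ along $\cJ+(z)$, where $z=(z_1,\dots,z_k)$ are the coordinates of $\IA^k$.
\begin{enumerate}
\item For $e\in\cJ$, the $e$-chart is the product of the $e$-chart of $T'$ with $\IA^k$. The coordinates on the second factor are $z/e$, and the exceptional divisor is $(e=0)$.
\item If $Y\subset T$ is a closed subvariety and $\La\subset\IA^k$ is a coordinate subspace, then the strict transform of $Y\times\La$ in this chart is $Y'\times\La$, where $Y'$ is the strict transform of $Y$.
\item If $\La_1\cap\La_2=0$, then the strict transforms of $T\times\La_1$ and $T\times\La_2$ meet only in the union of these charts. In particular, these charts cover the strict transform of $T\times0$.
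\end{enumerate}
\end{lemma}

\begin{proof}
The ring of the $e$-chart is the subring $\cO_T[\cJ/e][z/e]$ of $\cO_T[1/e][z]$. This gives (1). We get (2) by taking the closure of $(Y\setminus(e=0))\times\La$. For (3), each $z_i$ vanishes on $\La_1$ or on $\La_2$, and the corresponding strict transform misses the $z_i$-chart.
\end{proof}

\begin{proposition}\label{prop:persist}
Let $(Z_R)_{R\in M}$ be standard at $a$, where $M$ has a largest element $P$. Let $T\in M$, and let $Y$ be a closed subvariety such that $Z_P\cap Y=Z_T$ as schemes near $a$. Perform any sequence of blowings-up with centres in $Y$. Let $b$ be a point over $a$ at which the transformed subfamily $\{R\in M:R\subset T\}$ is standard. Then $M$ is standard at $b$, and $Z_P\cap Y=Z_T$ as schemes near $b$.
\end{proposition}

No smoothness is assumed at the intermediate stages.

\begin{proof}
After shrinking $X$ around $a$, the coordinates $y=(x_\al)_{\al\in T}$ and $z=(x_\al)_{\al\in P\setminus T}$ define \'etale morphisms $(y,z)\colon Z_P\to\IA^T\times\IA^{P\setminus T}$ and $y\colon Z_T\to\IA^T$. Remove from $Z_P\times_{\IA^T}Z_T$ the part of $Z_T\times_{\IA^T}Z_T$ off the diagonal, which is closed. We get \'etale morphisms
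\[
Z_P\longleftarrow\Omega\longrightarrow Z_T\times\IA^{P\setminus T}
\]
with the following properties.
\begin{enumerate}
\item[(i)] The inverse images of $Z_T$ and of $Z_T\times0$ coincide, and both morphisms identify this subvariety of $\Omega$ with $Z_T$ in the same way.
\item[(ii)] The inverse images of $Z_R$ and of $Z_{R\cap T}\times\IA^{R\setminus T}$ coincide, for all $R\in M$.
\item[(iii)] $\cI_Y\cdot\cO_\Omega=(z)$, where $\cI_Y$ is the ideal of $Y$.
\end{enumerate}

We claim that such a diagram exists after each blowing-up, locally on $Z_T$. Let $C\subset Y$ be the next centre, and put $\cJ=\cI_C\cdot\cO_{Z_T}$. By (i) and (iii), $\cI_C\cdot\cO_\Omega$ is the pull-back of $\cJ+(z)$. Blowing up commutes with \'etale base change. So, by Lemma \ref{lem:cyl}, restriction to the $e$-charts gives new diagrams that cover the strict transform of $Z_T$ and satisfy (i) and (ii). The pull-back of $\cI_Y$, divided by the exceptional ideal, vanishes on the strict transform of $Y$. Therefore the new ideal $\cI_Y\cdot\cO_\Omega$ contains $(z/e)$. It equals $(z/e)$, since $Z_T\subset Y$. This proves the claim.

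At the end, the family $(Z_{R\cap T}\times\IA^{R\setminus T})_{R\in M}$ is standard at $(b,0)$, by hypothesis. Smoothness and tangent spaces are carried through the diagram, so $M$ is standard at $b$ by Lemma \ref{lem:frame}. The last assertion is (iii).
\end{proof}

\begin{corollary}\label{cor:persist}
Let $(Z_R)_{R\in M}$ be standard at $a$, and let $T\in M$. After a sequence of blowings-up with centres in $Z_T$, $M$ is standard at every point over $a$ where $\{R\in M:R\subset T\}$ is standard. In particular, let $S$ be the smallest of the $Z_R$. After blowings-up with smooth centres in $S$, $M$ is standard at every point of $S$ over $a$.
\end{corollary}

\begin{proof}
Adjoin a smooth local embedding variety to the family as its largest element, and apply Proposition \ref{prop:persist} in this variety, with $Y=Z_T$.
\end{proof}

\subsection{Separation and smoothing}

We will discard unnecessary components of centres in the following way. Suppose that a closed subset $\Sigma\subset X$ is defined, at each stage, by a local condition on $X$ and finitely many subvarieties. Suppose given an admissible sequence that ends with $\Sigma=\emptyset$, in which every connected component of a centre either lies in $\Sigma$ or is disjoint from $\Sigma$. Then there is an admissible sequence \emph{with centres in $\Sigma$} that ends with $\Sigma=\emptyset$ and agrees with the given one near $\Sigma$.

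Indeed, assume inductively that a neighbourhood $U$ of $\Sigma$ in the new sequence is identified with an open subset of the corresponding variety in the given sequence. Let $C$ be the next given centre. Blow up $C\cap\Sigma\cap U$, which is closed in the new variety. The next $\Sigma$ lies over the present one, so the inverse image of $U\setminus(C\setminus\Sigma)$ can serve as the next $U$. We call this \emph{restricting the sequence to $\Sigma$}. It preserves functoriality if $\Sigma$ is compatible with smooth morphisms.

The second part of the next proposition is a variant of the simultaneous desingularization of \cite[\S2.1]{BV}.

\begin{proposition}\label{prop:sep}
Let $Y_1,\dots,Y_m$ and $S\subset\bigcap Y_i$ be closed subvarieties of $X$ with no component in $\supp E$. There are functorial admissible sequences, independent of the numbering of the $Y_i$, of the following kinds:
\begin{enumerate}
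\item a sequence with centres in $\bigcap Y_i$, after which $\bigcap Y_i=\emptyset$;
\item a sequence with centres in $S\cap\bigcup\Sing Y_i$, after which every $Y_i$ is smooth at all points of $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We can assume $m\geq2$, by repeating $Y_1$ if $m=1$. Let $\La_i$ be the $i$th axis of $\IA^m$. Put
\[
W^i=Y_i\times\La_i,\qquad W=\bigcup W^i\subset X\times\IA^m,
\]
with the boundary pulled back from $X$. Each $W^i$ is a union of components of $W$, and no two of them share a component. Apply Theorem \ref{thm:BM} to $W$. At the end, the $W^i$ are disjoint.

Let $C$ be a connected component of a centre, with ideal $\cI$ and generic point $\eta$, and let $a\in C$. By normal flatness, $\cO_{W,a}/\cI^n$ is filtered by free $\cO_{C,a}$-modules, so it injects into its localization at $\eta$. By Krull's intersection theorem, $\cO_{W,a}\to\cO_{W,\eta}$ is injective. Thus $C$ lies in every component of $W$ that it meets.

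We can therefore restrict the sequence to $\Sigma=\bigcap W^i$. By Lemma \ref{lem:cyl} and induction, near each point of $\Sigma$ the $W^i$ keep the form $Y_i\times\La_i$, with boundary pulled back from $X$, and $\Sigma=(\bigcap Y_i)\times0$. So the centres define the required sequence on $X=X\times0$.

(2) In the sequence just constructed, each $Y_i$ is normally flat along the centres. Indeed, locally,
\[
\cO_W=\cO_{\bigcup Y_i}\oplus\bigoplus_{i}\bigoplus_{n\geq1}\cO_{Y_i}z_i^n,\qquad \cI=\cJ+(z),
\]
where $\cJ$ is the ideal of the centre in $X$. Taking the coefficient of $z_i$, we see that $\cJ^n\cO_{Y_i}/\cJ^{n+1}\cO_{Y_i}$ is a direct summand of $\cI^{n+1}/\cI^{n+2}$.

Consequently, each connected component of a centre either lies in $\Sing Y_i$ or is disjoint from it. Now apply (1) to $S,Y_1,\dots,Y_m$, and restrict the sequence to $S\cap\bigcup\Sing Y_i$.

In both parts, renumbering the $Y_i$ replaces $W$ by an isomorphic variety, even if the renumbering differs from one connected component of $X$ to another.
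\end{proof}

\subsection{Extension from an open subset}

We will extend blowings-up by the familiar device of resolving the closures of their centres.

\begin{proposition}\label{prop:ext}
\begin{enumerate}
\item For any closed subvariety $Y$, there is a functorial admissible sequence with centres in $Y$, after which $Y$ is an admissible centre. No centre meets the inverse image of the open set where $Y$ was already admissible.
\item An admissible sequence on an open subset of $X$ extends functorially to an admissible sequence on $X$. If the given centres lie in a closed subvariety of $X$, or contain no $\cC$-points of an arrangement on $X$, then the same holds for the extension.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For a subset $K$ of the index set of $E$, let $Y^K$ be the union of the components of $Y$ that lie in exactly the members of $E$ indexed by $K$. Order the subsets $K$ lexicographically by their characteristic functions.

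First separate each pair $Y^K,Y^{K'}$ in turn by Proposition \ref{prop:sep}(1), omitting from the boundary the members indexed by $K\cup K'$. Then treat each $Y^K$ in turn, omitting the members indexed by $K$. Make it smooth by Proposition \ref{prop:sep}(2) with $S=Y_1=Y^K$, and make the remaining boundary transverse to it by Theorem \ref{thm:BV}. Every centre lies in all the omitted members, so it is admissible for the full boundary. None of these sequences touches a point where $Y$ is admissible.

(2) Treat the given centres successively: apply (1) to the closure $Y$ of the centre, and then blow up $Y$. All new centres lie in $Y$, and general points of $Y$ are untouched until the last blowing-up. The assertions follow, since the complement of the set of $\cC$-points is closed.
\end{proof}

\section{Desingularization along the deepest stratum}\label{sec:stratum}

In this section and the next, $\cC$ is a class of binary weighted models. We call the $\cC$-points \emph{good}. A sequence of blowings-up is \emph{allowed} if it is admissible and its centres contain no good points. Good points remain good under an allowed sequence.

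Consider an arrangement with members numbered $Y_1,\dots,Y_m$. In this section, each $Y_i$ may more generally be a disjoint union, possibly empty, of irreducible weighted subvarieties. Set $Y_*=Y_1\cap\dots\cap Y_m$.

\begin{proposition}\label{prop:deep}
There is an allowed sequence after which every point of $Y_*$ is good. It is functorial with respect to smooth morphisms of such arrangements that preserve the numbering and the weights.
\end{proposition}

We need two definitions. A \emph{face} is a closed subvariety with no component in $\supp E$ which, locally on $X$, is a union of irreducible components of one intersection of members. For example, for nonempty $J\subset\{1,\dots,m\}$,
\[
Y_J^\circ:=\text{the closure of }\Big(\bigcap_{i\in J}Y_i\Big)\setminus\supp E,\ \text{with its reduced structure,}
\]
is a face. The strict transform of a face is a face. Near a good point that it contains, a face coincides with an intersection of members. Hence a face is smooth at such a point, and a union of two faces is stable-snc there, together with $E$. We conclude:
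\begin{equation}\label{eq:allowed}
\parbox{0.84\textwidth}{\emph{Proposition \ref{prop:sep}(2), applied to faces, and Theorem \ref{thm:BV}, applied to a union of at most two smooth faces, produce allowed sequences.}}
\end{equation}

The \emph{shape} of a model $(A_i)_{i\in I}$ is the collection consisting of $I$ and the sets $\{i:\al\in A_i\}$, $\al\in\bigcup A_i$. There are finitely many shapes for a given $I$. The shape determines all inclusions among unions of flats. So models of the same shape have the same ordered set of flats and the same spanning pairs, and it makes sense to say that a shape is binary.

Once and for all, we order the shapes on each index set, and the flats of each shape. For each binary shape and each $F\neq O$, we also fix a spanning pair $P,Q$ whose elements are \emph{equal or incomparable}. (If $P\subset Q$, replace $P$ by $Q$.)

\begin{lemma}\label{lem:key}
Let $L$ be the set of flats of a binary shape. Let $(Z_R)_{R\in L}$ be an increasing family of faces, and put $S=Z_O$ and $Z_\infty=X$. Assume that the general point of each component of $S$ is good, and that the family is standard there for a model of the given shape.

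Then, for each $F\in L\cup\{\infty\}$, there is an allowed sequence $\Phi(F)$ with centres in $Z_F$, after which $L_F$ is standard at every point of $S$. The sequence is functorial in $(X,E,(Z_R))$.
\end{lemma}

\begin{proof}
The hypotheses are preserved by allowed sequences. We argue by induction on $F$. Let $\Phi(O)$ be the sequence of Proposition \ref{prop:sep}(2) that makes $S$ smooth.

From then on, the components of $S$ are disjoint. At a point $a\in S$, we use the model of the component $S^0$ containing $a$. If $Z_R$ is smooth at $a$, then its component through $a$ contains $S^0$, and therefore has dimension $|R|$.

Now let $F\neq O$. Let $P,Q$ be the chosen spanning pair, and put $T=P\cap Q$.

\step{Step 1.} Apply $\Phi(O)$. Make $Z_P$ and $Z_Q$ smooth along $S$, by Proposition \ref{prop:sep}(2). On the open set $U=X\setminus(\Sing Z_P\cup\Sing Z_Q)$, which contains $S$, apply Theorem \ref{thm:BV} to $Z_P\cup Z_Q$. Extend the resulting sequence to $X$ by Proposition \ref{prop:ext}. We claim that now, near every $a\in S$,
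\begin{equation}\label{eq:clean}
Z_P,\ Z_Q,\ Z_T \text{ are smooth, and } Z_P\cap Z_Q=Z_T \text{ as schemes.}
\end{equation}

Over $U$, the components of $Z_P$ are disjoint. So exactly one of them passes through $a$, and it contains $S^0$. The same holds for $Z_Q$. If $P\neq Q$, neither of these two components contains the other, as we see at a general point of $S^0$. They are therefore the two components through $a$ of the stable-snc variety $Z_P\cup Z_Q$. Hence $Z_P$, $Z_Q$ and the scheme $Z_P\cap Z_Q$ are smooth at $a$. This conclusion also holds if $P=Q$.

The component of $Z_P\cap Z_Q$ through $a$ contains $S^0$, so it has dimension $|T|$. The subvariety $Z_T\subset Z_P\cap Z_Q$ has a component of dimension $|T|$ containing $S^0$. This proves \eqref{eq:clean}.

\step{Step 2.} Apply $\Phi(P)$. Then $L_P$ is standard along $S$; in particular, $Z_T$ is smooth along $S$. Proposition \ref{prop:persist}, with $M=\{T,Q\}$ and $Y=Z_P$, shows that \eqref{eq:clean} holds again.

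\step{Step 3.} Apply $\Phi(Q)$. Then $L_Q$, and hence $L_T$, is standard along $S$. Proposition \ref{prop:persist}, with $M=L_P$ and $Y=Z_Q$, shows that $L_P$ is again standard along $S$, and that \eqref{eq:clean} holds. By Lemma \ref{lem:glue}(1), $L_P\cup L_Q$ is standard along $S$.

\step{Step 4.} Make all $Z_R$, $R\in L_F$, smooth along $S$, by Proposition \ref{prop:sep}(2). The centres are smooth and lie in $S$, so $L_P\cup L_Q$ remains standard along $S$, by Corollary \ref{cor:persist}. By Lemma \ref{lem:glue}(2), $L_F$ is now standard along $S$.

\smallskip
Let $\Phi(F)$ be the composite of the four steps. Its centres lie in $Z_P\cup Z_Q\subset Z_F$. It is allowed, by \eqref{eq:allowed}, Proposition \ref{prop:ext}(2) and induction. Each step is functorial. For this purpose, all steps are carried out even if $S$ is empty.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deep}]
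\textbf{A.} The irreducible components of members that lie in $\supp E$ contain no good points. Make their union admissible by Proposition \ref{prop:ext}(1), and blow it up. This is an allowed sequence, after which no component of a member lies in $\supp E$.

\step{B.} Consider in turn each binary shape $\tau$ on $\{1,\dots,m\}$. Near a good point of $Y_*$, the variety $Y_*$ is smooth, is not contained in $\supp E$, and consists of good points with the same model. So the closure $S=S_\tau$ of the set of good points of $Y_*$ of shape $\tau$ is a face.

Put $Z_O=S$. For every other flat $R$, put $Z_R=Y^\circ_J$, where $J=\{i:R\subset A_i\}$. Apply the sequence $\Phi(\infty)$ of Lemma \ref{lem:key}. Then apply Theorem \ref{thm:BV} to $S$, to make $E$ transverse to $S$. These sequences are allowed. By Corollary \ref{cor:persist}, the family $(Z_R)$ is standard along $S$ at the end.

Let $a\in S$, and let $S^0$ be the component of $S$ through $a$. Exactly one component of $Y_i$ passes through $a$, and it contains $S^0$. It agrees with $Z_{A_i}$ near a general point of $S^0$, so $Y_i=Z_{A_i}$ near $a$. Thus the members are snc at $a$, with the same weighted model as at a general point of $S^0$. Therefore $a$ is good.

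\step{C.} After part B, all points of the closed sets $S_\tau$ are good. Conversely, now or after any further allowed sequence, let $a$ be a good point of $Y_*$, of shape $\tau$. Then $a$ lies in the closure of the set of good points of $Y_*\setminus\supp E$ of shape $\tau$. No blowing-up has affected these points, so they belong to $S_\tau$. Hence $a\in S_\tau$.

Apply Proposition \ref{prop:sep}(1) to $Y_1,\dots,Y_m$ on the complement of $\bigcup S_\tau$. The centres lie in $Y_*\setminus\bigcup S_\tau$. This set contains no good points, and it is closed because $Y_*=S_\tau$ near $S_\tau$. So we get an allowed sequence on $X$, after which $Y_*=\bigcup S_\tau$.

\smallskip
Good points and their shapes are compatible with the morphisms considered, by Corollary \ref{cor:char}. So all three parts are functorial.
\end{proof}

\section{Algorithm for the main theorem}\label{sec:alg}

\subsection{Proof of Theorem \ref{thm:arr}(1)}

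Let $\ka(a)$ denote the number of members through $a$. It does not increase under blowing up. By induction on $k$, we construct a functorial allowed sequence $\Pi_k$ that makes all points good, for arrangements with $\ka\leq k$. If $k=0$, then $X$ is empty. Let $k\geq1$.

\step{Step 1.} Apply $\Pi_{k-1}$ on the open set $(\ka<k)$, and extend it to $X$ by Proposition \ref{prop:ext}. From now on, all points that are not good lie over the locus $(\ka=k)$ of the original arrangement.

\step{Step 2.} The latter locus is the disjoint union of the closed sets $\bigcap_{i\in I}Y_i$, where $I$ runs over the sets of $k$ original members with nonempty intersection. Let $U_I$ be the inverse image of the complement of the original members not in $I$. The inverse image of $\bigcap_{i\in I}Y_i$ lies in $U_I$, and is disjoint from $U_{I'}$ if $I'\neq I$.

On $\widetilde U=\bigsqcup_I U_I$, form an arrangement with $k$ numbered members: on $U_I$, the $p$th member is the transform of the $p$th element of $I$. Apply Proposition \ref{prop:deep} to $\widetilde U$. The centres contain no good points, so they lie over the original locus $(\ka=k)$. They therefore define an allowed sequence on $X$. After this sequence, every point lying on $k$ members is good.

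\step{Step 3.} Repeat Step 1 for the new arrangement. Now all points are good.

\step{Functoriality.} If $\ka<k$ everywhere, then Step 1 is $\Pi_{k-1}$ and the other steps are empty. So the sequence does not depend on the choice of the bound $k$.

Let $X'\to X$ be a morphism as in the theorem. It preserves $\ka$, so Steps 1 and 3 are functorial by induction. For Step 2, cover the part of $\widetilde U'$ over $(\ka=k)$ by finitely many open sets, on each of which the morphism induces a smooth morphism to $\widetilde U$ preserving the numbering. The sequences for $\widetilde U$ and $\widetilde U'$ both pull back to the sequence for the disjoint union of these open sets. Hence Step 2 is functorial. This completes the proof. \qed

\subsection{Independence of the ordering of $D$}\label{subsec:D}

We now take the arrangement of a triple and the class $\cC^+$ of Section \ref{sec:models}, and prove the last assertion of Theorem \ref{thm:main}.

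The order of the members is used only to number the elements of $I$ in Step 2. The components of $X$ come first, in their given order. Parts A and C of the proof of Proposition \ref{prop:deep} do not depend on the numbering. It is therefore enough to replace part B by a construction that does not depend on the numbering of the components of $D$.

Consider in turn each $n\leq k$ and each binary shape $\tau$ on $\{1,\dots,n\}$. Work on the union of those $U_I$ for which $I$ contains exactly $n$ components $X^{(1)},\dots,X^{(n)}$ of $X$. Let $S$ be the closure of the set of good points of $Y_*$ at which $X$ has a model $\bA$ of shape $\tau$. These faces $S$ replace the $S_\tau$ of part B, and we have to make all their points good.

If $n=k$, we proceed as before. Otherwise, the model of the arrangement at a general point of $S$ is $\bA\times\bN$, with $N\neq\emptyset$. Below, $R$ denotes a flat of $\bA$, and $O$ its least flat. Inclusions between members refer to the original members in $I$.

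\step{(i)} The sets $R$ and $R\sqcup N$ are the flats of the product of $\bA$ with the two-member model $(N,\emptyset)$. This product is binary, and its shape depends only on $\tau$. Let $J(R)$ be the set of those $X^{(i)}$ with $R\subset A_i$. Let $J'(R)$ consist of $J(R)$ and all components of $D$ in $I$ that lie in some element of $J(R)$. Put
\[
Z_{R\sqcup N}=Y^\circ_{J(R)},\qquad Z_R=Y^\circ_{J'(R)}\quad(R\neq O),\qquad Z_O=S .
\]
Make this family standard along $S$, by Lemma \ref{lem:key}.

\step{(ii)} For each component $D_j\subset X^{(1)}$ of $D$ in $I$, put $\Delta_j=Y^\circ_{J(O)\cup\{D_j\}}$. Along $S$, the $\Delta_j$ are indexed by $N$. The $\Delta_j$ through any good point are transverse hypersurfaces of $Z_{O\sqcup N}$, so their union is stable-snc there, together with $E$.

Make all the $\Delta_j$ smooth along $S$, by Proposition \ref{prop:sep}(2). Apply Theorem \ref{thm:BV} to their union, on the open set where they are all smooth, and extend by Proposition \ref{prop:ext}. This sequence is allowed. By the argument of Step 1 in Lemma \ref{lem:key}, all scheme-theoretic intersections of the $\Delta_j$ are now smooth along $S$, of the same dimensions as at general points of $S$, and $\bigcap\Delta_j=S$ near $S$.

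The centres are smooth subvarieties of $Z_{O\sqcup N}$, so the latter stays smooth along $S$, and the $\Delta_j$ are transverse hypersurfaces in it. By Corollary \ref{cor:persist} with $T=O\sqcup N$, the family of (i) is again standard along $S$.

\step{(iii)} Make all the faces $Y_J^\circ$ smooth along $S$, by one application of Proposition \ref{prop:sep}(2). The conclusions of (ii) persist, by Corollary \ref{cor:persist}.

At $a\in S$, choose a frame for the family of (i). For each $j\in N$, replace $v_j$ by a vector in $T_aZ_{O\sqcup N}\setminus T_aS$ that is tangent to all $\Delta_l$, $l\neq j$. The vectors remain linearly independent. In $\bA\times\bN$, the smallest flat containing $j$ is $O\sqcup\{j\}$, and the smallest flat containing an element of $\bigcup A_i$ belongs to the family of (i). So we have a frame for all the flats of $\bA\times\bN$. By Lemma \ref{lem:frame}, the corresponding faces are standard at $a$.

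Finally, make $E$ transverse to $S$ and conclude as in part B. No step uses the numbering of the components of $D$. \qed

\section{The non-binary case}\label{sec:nonbinary}

\begin{proof}[Proof of Theorem \ref{thm:arr}(2), and of \textup{(c)}$\Rightarrow$\textup{(a)} in Theorem \ref{thm:main}]
Choose a non-binary model $\bA\in\cC$ with as few members as possible, and let $G<F$ violate Definition \ref{def:binary}. The star of $G$ belongs to $\cC$ and is not binary, so $G=O$ by minimality. Deleting the elements of $O$, we can assume that $O=\emptyset$. Thus
\[
B:=\bigcup_{R<F}R
\]
is not the union of two flats $<F$. In particular, $B\neq\emptyset$.

Let $V$ be the vector space with basis $e_\al$, $\al\in\bigcup A_i$. For a subset $R$ of the index set, let $V_R$ be the span of the $e_\al$, $\al\in R$. Put $u=\sum_{\al\in B}e_\al$. For any two flats $R,R'$,
\begin{equation}\label{eq:u}
u\in V_R+V_{R'}\ \Longrightarrow\ u\in V_R\ \text{ or }\ u\in V_{R'} .
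\end{equation}
Indeed, if $R\geq F$, then $u\in V_R$, and likewise for $R'$. Otherwise, $R\cap F$ and $R'\cap F$ are flats $<F$, where we read $R\cap\infty$ as $R$. The inclusion $B\subset R\cup R'$ would then make $B$ their union, which is impossible.

Choose a linear form $\lambda$ on $V$ with $\lambda(u)=1$, and set
\begin{equation}\label{eq:g}
g_w(v)=v+(w-1)\lambda(v)u,\qquad w\in\IA^1 .
\end{equation}
The map $g_w$ is invertible if $w\neq0$, and the kernel of $g_0$ is spanned by $u$. For a flat $R$, put
\[
V_R(w)=\begin{cases}V_R&\text{if }u\in V_R,\\ g_w(V_R)&\text{if }u\notin V_R,\end{cases}
\qquad Z_R=\{(w,p):p\in V_R(w)\}\subset\IA^1\times V .
\]
Then $Z_R$ is a vector subbundle of rank $|R|$ over $\IA^1$. If $w\neq0$, then $V_R(w)=g_w(V_R)$ in both cases.

We claim that $V_R(w)\cap V_{R'}(w)=V_{R\cap R'}(w)$ for all $w$. This is clear if $w\neq0$, or if $u$ lies in both $V_R$ and $V_{R'}$. If $u$ lies in $V_R$ only, it holds because $g_0(v)\in V_R$ if and only if $v\in V_R$. If $u$ lies in neither, it holds because $g_0$ is injective on $V_R+V_{R'}$, by \eqref{eq:u}. Since the ranks are constant, $Z_R\cap Z_{R'}=Z_{R\cap R'}$ as schemes.

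Consider the arrangement with members $Y_i=Z_{A_i}$, weighted as in $\bA$, on $X=\bigcup Y_i$. Let the boundary be either empty or $(w=0)$. \emph{In both cases, the origin is the only point that is not a $\cC$-point.} There are three kinds of points to consider.

Over $w\neq0$, the maps $g_w$ identify the arrangement with the product of the coordinate arrangement $(V_{A_i})$ and a smooth curve. All points there are $\cC$-points.

At a point $(0,p)$ with $p\neq0$, the members through the point form the star of a nonempty flat $R$. This star has fewer members than $\bA$, so it is binary. By Corollary \ref{cor:char}, these members are snc, and their model is the star with one common element added. The divisor $(w=0)$ is transverse to their intersection $Z_R$. So $(0,p)$ is a $\cC$-point.

If the members were snc at the origin, then the dimension of $\sum_{R<F}T_{(w,0)}Z_R$ would be constant near $w=0$. But $u\notin V_R$ for every flat $R<F$, since $R\subsetneq B$. So this dimension is $1+\dim g_w(V_B)$, which drops at $w=0$.

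Now blow up the origin. In the $w$-chart, with coordinates $(w,p/w)$, the strict transform of each $Y_i$ has the same equations as $Y_i$, and the boundary is $(w=0)$. Consider any sequence of blowings-up with smooth centres containing no $\cC$-points. By induction, each $X_j$ has an open subset isomorphic to the arrangement above, with one of the two boundaries, because a centre can meet such an open subset only in the origin. So each $X_j$ has a point that is not a $\cC$-point.

This proves Theorem \ref{thm:arr}(2). If $\cC$ is a class of snc singularities, then the $Y_i$ are the irreducible components of $X$, and $(X,0,\emptyset)$ violates condition (c) of Theorem \ref{thm:main}.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete. We end with the two examples announced in Remarks \ref{rem:main}.

\begin{example}[The ordering is necessary]\label{ex:order}
Let $\cC$ be the class of binary snc singularities. Take $A_i=\{i,i+1\}$, $i\in\mathbb Z/4$, which is the model of a product of two nodes. In \eqref{eq:g}, take $u=e_1+\dots+e_4$, and let $\lambda$ be the mean of the coordinates. Let $X$ be the union of the four subbundles with fibres $g_w(V_{A_i})$. The group $\mathbb Z/4$ acts on $X$ and permutes the components transitively.

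All points over $w\neq0$ are $\cC$-points. The origin is not snc: since $g_0(e_1+e_2)=-g_0(e_3+e_4)$, two opposite components meet in the union of the zero section and another line. The intersection of all four components is the zero section. Indeed, $g_0(V_{A_{i-1}})\cap g_0(V_{A_i})$ is spanned by $g_0(e_i)$, and these lines are distinct.

The germ at the origin of an invariant smooth centre lies in one component of $X$, and hence in all four. If the centre contains no $\cC$-points, this germ is the origin itself. Blowing it up reproduces the singularity equivariantly in the $w$-chart. So no $\mathbb Z/4$-invariant sequence satisfies conditions (1) and (2) of Theorem \ref{thm:main}.
\end{example}

\begin{example}[Smooth intersections cannot be achieved in general]\label{ex:clean}
Let $\cC$ be the class of all snc singularities. Let $X\subset\IA^2_{s,w}\times\IA^4$ be the union of the four line bundles $X^{(i)}$ over $\IA^2$ spanned by
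\[
e_1,\qquad e_2,\qquad e_1+e_2+we_3,\qquad e_1+se_2+we_4 .
\]
Over $s\neq0,1$, with empty boundary or with boundary $(w=0)$, the points that are not $\cC$-points form the $s$-axis in the zero section. Blowing up this curve reproduces $X$ in the $w$-chart.

Consider a sequence of blowings-up with smooth centres containing no $\cC$-points. Let $S$ be the final strict transform of the zero section. After removing finitely many values of $s$, the final variety is isomorphic to $X$ near $S$. Let $\Gamma\subset S$ be the strict transform of the $s$-axis under the proper birational morphism $S\to\IA^2$. Then $\Gamma$ maps onto the $s$-axis.

Suppose that the final components and their pairwise scheme-theoretic intersections are smooth. Then $S$ is a connected component of each of these intersections. So, at every $a\in\Gamma$, the four lines $T_aX^{(i)}/T_aS$ are distinct. At a general point of $\Gamma$, they are coplanar, with cross-ratio $s$ (suitably normalized). By continuity, the same holds at every point of $\Gamma$. This is impossible at a point over $s=0$.
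\end{example}

\end{document}
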